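\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\renewcommand\Pr{\mathbb{P}}
\newcommand\E{\mathbb{E}}
\newcommand\cH{\mathcal{H}}
\newcommand\cL{\mathcal{L}}
\newcommand\vp{\mathbf{p}}
\newcommand\vq{\mathbf{q}}
\newcommand\vr{\mathbf{r}}
\newcommand\ddt{\frac{\mathrm{d}}{\mathrm{d}t}}

\begin{document}
\title{A short proof that self-dual polygon percolation is critical}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bollob\'as and Riordan proved that every self-dual percolation model on a plane
hyperlattice is critical. These models need have no rotational or reflectional
symmetry, and their increasing events need not be positively correlated. We give
a short, self-contained proof of the theorem, using neither a
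Russo--Seymour--Welsh argument nor an influence theorem of Kahn--Kalai--Linial type.
The main new step is an application of Sperner's Lemma: a unique infinite cluster
joins three boundary arcs of a large triangle with probability more than $1/2$,
which a model and its dual cannot both do. The proof also covers approximately
self-dual models, without the malleability condition assumed previously.
\end{abstract}

\tableofcontents

\section{Introduction}

In 1960 Harris~\cite{Harris} showed that bond percolation on the square lattice
has no infinite cluster at its self-dual point, and in 1980 Kesten~\cite{Kesten}
completed the proof that this point is critical. In 2006 Scullard~\cite{Scullard},
Chayes and Lei~\cite{CL} and Ziff and Scullard~\cite{ZS} found many further self-dual
models, in which bonds are replaced by triangles that connect their corners at
random. Wierman and Ziff~\cite{WZ} confirmed the predicted critical points for
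some of these. In 2010 Bollob\'as and Riordan~\cite{BR} proved that self-duality
implies criticality for every periodic arrangement of polygons, whatever the law of
the connections inside each polygon. Our aim is to give a simple proof of their theorem.

Here is a small special case; the general definitions are in the next section.

\begin{example}
Consider the upward-pointing faces of the triangular lattice. Independently in
each, join all three corners with probability $a$, none with probability $b$, and
just one pair with probability $c$ for each of the three pairs, where $a+b+3c=1$.
The model is self-dual when $a=b$. The theorem says that it percolates when $a>b$,
and that cluster sizes have an exponential tail when $a<b$. If $a=b=1/20$, then a given
pair of corners is joined inside a face with probability $7/20$, but two given pairs
are both joined with probability only $1/20<(7/20)^2$. Thus Harris's Lemma fails.
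\end{example}

The proof in~\cite{BR} rests on a long argument of Russo--Seymour--Welsh type.
It involves continuity estimates for crossing probabilities, a resampling construction,
and a case analysis of the map giving the self-duality, and is completed using the
influence theorem of~\cite{BKKKL}.

For bond percolation there is another route: one shows that a model and its dual cannot
both percolate, and that the phase transition is sharp. The first statement was proved
by Zhang (see~\cite[Lemma 11.12]{Grimmett}) using symmetry, and by
Sheffield~\cite[Theorem 9.3.1]{Sheffield} using only translations. Duminil-Copin, Raoufi
and Tassion~\cite{DRT} gave short proofs of both statements, and theirs is the work
closest to ours. Their theorems assume positive correlation, so they do not apply here.
This assumption cannot simply be dropped from the first statement, as H\"aggstr\"om and
Mester~\cite{HM} showed, although Klausen and Kravitz~\cite{KK} have recently
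removed it in the half-plane.

We shall follow this second route, and simplify it. From~\cite{DRT} we take the idea of
moving a small region around a large one, using the square-root trick to connect it to
the boundary, and uniqueness to join up the connections. The large region there is a rectangle,
and one has to compare horizontal and vertical crossings as its shape varies. We use instead
one fixed triangle, for which Sperner's Lemma finishes the argument at once. We have not seen
this step elsewhere. Moreover, uniqueness is needed only for almost every value of a parameter,
and this follows in a few lines from Russo's formula.

The other ingredients are known in essence. The substitute for Harris's Lemma is that
of~\cite{BR}, for which we give a shorter calculation. Our proof of sharpness adapts that of
Hutchcroft~\cite{Hutchcroft}, which builds on~\cite{DRT} and on the inequality of O'Donnell, Saks,
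Schramm and Servedio~\cite{OSSS}. All of these are proved in full below. Beyond elementary
probability and plane topology, and Kreweras's duality for non-crossing partitions, we quote
only Sperner's Lemma.

In Section~\ref{sec_model} we define the model and state the results.
Section~\ref{sec_tools} contains the two basic inequalities and the uniqueness lemma.
The main argument is in Section~\ref{sec_triangle}. In Section~\ref{sec_decay} we prove
sharpness, and in Section~\ref{sec_deduce} we deduce the theorem. We close with some remarks
in Section~\ref{sec_remarks}.

\section{The model and results}\label{sec_model}

Of the equivalent definitions given in~\cite[Section 2]{BR}, we use the one in terms of maps.
A \emph{plane hyperlattice} $\cH$ is a connected, locally finite cubic map in the plane, with
piecewise-linear edges and bounded faces, whose faces are properly coloured black, white and
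grey, and which is invariant under a two-dimensional lattice $\cL$ of translations. We regard
the faces as closed topological discs. Faces of the same colour are disjoint, and there are
finitely many faces up to translation.

The black faces are the \emph{vertices} of $\cH$, and the grey faces are its \emph{hyperedges}.
The sides of a hyperedge $e$ border black and white faces alternately; we call them its
\emph{black sides} and \emph{white sides}. The vertices of $e$ are the black faces that it borders.
Any two vertices of $\cH$ are linked by a chain of hyperedges.

A \emph{state} of $e$ is a non-crossing partition of its black sides, that is, a partition
in which no two sides from one part are interlaced with two from another.
A \emph{configuration} $\omega$ gives each hyperedge a state. An \emph{open path} is a sequence
$v_0e_1v_1\dots e_kv_k$ such that $v_{i-1}$ and $v_i$ border sides in a common part of the state
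of $e_i$. The \emph{cluster} $C_v$ is the set of vertices joined to $v$ by open paths.
If only hyperedges in a set $F$ may be used, we speak of \emph{$F$-clusters}.

States are ordered by refinement. The greatest, or \emph{top}, state has a single part, and the
least, or \emph{bottom}, state consists of singletons. Configurations are ordered coordinatewise.
A \emph{probability vector} $\vp=(p_{e,\pi})$ specifies a distribution on the states $\pi$
of each hyperedge $e$, invariantly under $\cL$. In the \emph{model} $\cH(\vp)$ the states are
independent, with these distributions. The model is \emph{non-degenerate} if all top and
bottom states have positive probability.

We write $\vp\prec\vq$ if, for every hyperedge, every upset of states other than the empty set
and the whole set has strictly larger probability under $\vq$ than under $\vp$. In this case top states
have positive probability under $\vq$, and bottom states under $\vp$.

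The \emph{dual} hyperlattice $\cH^*$ is obtained by exchanging black and white. The dual $\pi^*$ of
a state $\pi$ is the partition of the white sides in which two sides share a part unless they are
interlaced with two black sides from one part of $\pi$. This is the complement of
Kreweras~\cite{Kreweras}: the map $\pi\mapsto\pi^*$ is an order-reversing bijection between
non-crossing partitions, and $\pi^{**}=\pi$. Taking the dual of every state turns $\cH(\vp)$ into
the \emph{dual model} $\cH^*(\vp^*)$. Note that $\vp\prec\vq$ if and only if $\vq^*\prec\vp^*$.
A model is \emph{self-dual} if it is isomorphic to its dual.

A model \emph{percolates} if it has an infinite cluster with positive probability or, equivalently by
Kolmogorov's $0$--$1$ law, with probability $1$. It exhibits \emph{exponential decay} if there is an
$\alpha>0$ such that $\Pr(|C_v|\ge n)\le e^{-\alpha n}$ for every vertex $v$ and every $n\ge2$.
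The main result of Bollob\'as and Riordan~\cite[Theorem 2.1]{BR} is the following.

\begin{theorem}\label{th_main}
Suppose that $\cH(\vp)$ is self-dual. If $\vq\succ\vp$ then $\cH(\vq)$ percolates, and indeed
every vertex lies in an infinite cluster with positive probability. If $\vq\prec\vp$ then
$\cH(\vq)$ exhibits exponential decay.
\end{theorem}

We shall use self-duality only through one obvious consequence, so we prove a little more.

\begin{theorem}\label{th_general}
The conclusions of Theorem~\ref{th_main} hold whenever $\cH(\vp)$ and $\cH^*(\vp^*)$ either both
percolate or both fail to percolate.
\end{theorem}

In particular, this covers the \emph{approximately self-dual} models of~\cite{BR}. The dual of such
a model can be coupled with an isomorphic copy of the model so that each open path in either is within
bounded Hausdorff distance of an open path in the other. An infinite cluster exists exactly when some
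bounded set meets open paths of arbitrarily large diameter, so the hypothesis of
Theorem~\ref{th_general} holds. We thus obtain~\cite[Theorem 2.2]{BR} without its assumption
of `malleability'.

\section{Harris's Lemma and Russo's formula}\label{sec_tools}

An event or function is \emph{local} if it depends on the states of finitely many hyperedges.
Our first lemma is a form of~\cite[Lemma 3.1]{BR}. As there, the proof treats one coordinate at a time.

\begin{lemma}\label{l_harris}
For every non-degenerate model there is a positive integer $m$ such that
\[
 \Pr(A\cap A')\ge\bigl(\Pr(A)\Pr(A')\bigr)^m
\]
whenever $A$ and $A'$ are local events that are both increasing or both decreasing.
\end{lemma}

\begin{proof}
Let all top and bottom states have probability at least $\eta>0$, and choose $m$ with
$2\eta(m-1)\ge1$. We treat increasing events; for decreasing ones, replace top by bottom.
Reveal the relevant states one by one, and let $M_j$ and $M_j'$ be the conditional probabilities
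of $A$ and $A'$ after $j$ steps. It suffices to show that $(M_jM_j')^m$ is a submartingale.

Condition on the first $j-1$ states, assuming as we may that $M_{j-1}M_{j-1}'>0$. Then
$f=M_j/M_{j-1}$ and $g=M_j'/M_{j-1}'$ are non-negative functions of the $j$th state with mean $1$.
Both attain their maxima, say $1+a$ and $1+b$, at the top state. Expanding
$\E[(1+a-f)(1+b-g)]\ge0$ gives $\E[fg-1]\ge-ab$. The quantity $(fg)^m-1-m(fg-1)$ is always
non-negative, by convexity. At the top state $fg-1\ge a+b\ge0$, so there it is at least
$\binom m2(a+b)^2\ge2m(m-1)ab$. Hence
\[
 \E[(fg)^m]\ge1-mab+2\eta m(m-1)ab\ge1.\qedhere
\]
\end{proof}

We need only the resulting `square-root trick'.

\begin{corollary}\label{c_root}
For every non-degenerate model there is a $\delta>0$ with the following property. If the union of at
most three local events, all increasing or all decreasing, has probability more than $1-\delta$,
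then one of them has probability more than $9/10$.
\end{corollary}

\begin{proof}
If each complement has probability at least $1/10$ then, applying Lemma~\ref{l_harris} at most twice,
their intersection has probability at least $\delta=10^{-2m^2-m}$.
\end{proof}

Whenever $\vp\prec\vq$ are given, we set $\vp_t=(1-t)\vp+t\vq$ for $0\le t\le1$, and write $\Pr_t$ and
$\E_t$ for probability and expectation in $\cH(\vp_t)$. This model is non-degenerate for $0<t<1$.
Let $\kappa>0$ be the least of the finitely many differences in probability appearing in the definition of
$\vp\prec\vq$. Write $\omega^e$ and $\omega_e$ for the configurations obtained from $\omega$ by giving $e$
its top and its bottom state, and set $\nabla_ef(\omega)=f(\omega^e)-f(\omega_e)$.
The Margulis--Russo formula takes the following form; compare~\cite[Section 7]{BR}.

\begin{lemma}\label{l_russo}
If $\vp\prec\vq$ and $f$ is an increasing local function, then
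\[
 \ddt\E_tf\ge\kappa\sum_e\E_t\nabla_ef.
\]
\end{lemma}

\begin{proof}
By the product rule, the derivative is $\sum_e\E_t\sum_\pi(q_{e,\pi}-p_{e,\pi})g_e(\pi)$, where
$g_e(\pi)$ is the value of $f$ when the state of $e$ is changed to $\pi$. Being increasing, $g_e$ is a
constant plus a non-negative combination of indicators of non-trivial upsets, with coefficients
summing to $\nabla_ef$. So the inner sum is at least $\kappa\nabla_ef$.
\end{proof}

In particular, $\Pr_t(|C_v|\ge n)$ is increasing in $t$. Letting $n\to\infty$, if $\cH(\vp_t)$
percolates then so does $\cH(\vp_{t'})$ for all $t'\ge t$.

\subsection{Uniqueness for almost all parameters}

To \emph{raise} a hyperedge is to change its state to the top state. We shall twice use the following
consequence of independence, valid whenever top states have positive probability.
\begin{equation}\label{raise}
 \parbox{0.85\textwidth}{\emph{If $\Pr(A)>0$, and raising a fixed finite set of hyperedges takes every
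 configuration in $A$ into $A'$, then $\Pr(A')>0$.}}
\end{equation}

The next lemma is a weak form of the uniqueness theorem of Aizenman, Kesten and Newman~\cite{AKN}
(see also Burton and Keane~\cite{BK}). The idea of counting the places where two large clusters
touch goes back to~\cite{AKN}. Integrating over the parameter makes the count easy.

\begin{lemma}\label{l_unique}
Let $\vp\prec\vq$. For almost every $t\in(0,1)$, with probability $1$ the model $\cH(\vp_t)$ has at most one
infinite cluster.
\end{lemma}

\begin{proof}
Let $Z_e$ be the event that $e$ has vertices in two different infinite clusters. Let $F$ be the set of
hyperedges meeting a disc of radius $n$, and $\partial F$ the set of vertices that belong both to a
hyperedge in $F$ and to one outside $F$. The number $N$ of $F$-clusters meeting $\partial F$ is a decreasing
local function, and $0\le N\le|\partial F|=O(n)$. If $e\in F$ and $Z_e$ holds, then raising $e$ merges
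two of these $F$-clusters, so $\nabla_e(-N)\ge1$. By Lemma~\ref{l_russo},
\[
 \kappa\sum_{e\in F}\int_0^1\Pr_t(Z_e)\,\mathrm{d}t\le\E_0N-\E_1N=O(n).
\]
Since $F$ contains order $n^2$ translates of any given hyperedge, each integral is zero. Thus for almost
every $t\in(0,1)$ we have $\Pr_t(Z_e)=0$ for all $e$.

Fix such a $t$, and suppose that vertices $u$ and $v$ lie in different infinite clusters with positive
probability. Take a chain of hyperedges $e_1,\dots,e_k$ linking $u$ to $v$, and raise them in turn. At some
step $j$ the clusters of $u$ and $v$ merge, and just before this step $Z_{e_j}$ holds. Some value of $j$ occurs
with positive probability, so $\Pr_t(Z_{e_j})>0$ by~\eqref{raise}, a contradiction.
\end{proof}

\section{Colourings and a triangle-crossing lemma}\label{sec_triangle}

As in~\cite{BR}, we turn a configuration into a black and white colouring of the plane. We use the
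usual picture of a non-crossing partition by convex hulls, which has the advantage of being monotone.

Identify each grey face with a round disc, by homeomorphisms chosen consistently with $\cL$, so that its
sides become closed arcs of the boundary circle. Given a configuration, colour black all the black faces and,
in each grey face, the convex hull of each part of its state $\pi$. Colour all other points of the plane white.
Since $\pi$ is non-crossing, its hulls are disjoint. The rest of the disc consists of disjoint convex regions, one
for each part of $\pi^*$, because two white sides lie in different regions exactly when a hull separates them.
So the colouring has the following properties.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item The black set is an increasing function of the configuration.
\item The black components correspond to the clusters, and the white components to the clusters of the dual.
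Each component is path-connected, and is within bounded Hausdorff distance of its cluster.
\item Each face is a union of finitely many path-connected monochromatic \emph{pieces}.
\item Every bounded black component is surrounded by a closed white curve.
\end{enumerate}
For (iv), note that the black set is a locally finite union of compact connected sets. A bounded component is
therefore at positive distance from the other components, and we may take the outer boundary of a thin polygonal
neighbourhood.

Given a triangle $\Delta$, cut its boundary at the midpoints of the sides into three disjoint half-open arcs
$\Gamma_1,\Gamma_2,\Gamma_3$, each containing one corner. Say that a colour \emph{spans} $\Delta$ if some
path-connected subset of $\Delta$ of that colour meets all three arcs. The following is the easy half of the fact that
the game of Y has exactly one winner.

\begin{lemma}\label{l_Y}
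Black and white cannot both span $\Delta$.
\end{lemma}

\begin{proof}
Suppose that they do, meeting $\Gamma_i$ at $b_i$ and $w_i$ respectively. The points $b_1,b_2,b_3$ cut the boundary
into three open arcs, each of which misses one of the $\Gamma_i$. So the $w_i$ do not all lie in the same open arc, and
hence two of them are interlaced with two of the $b_i$. The corresponding white and black paths in $\Delta$ must meet,
which is impossible.
\end{proof}

After a linear change of coordinates, we may assume that $\cL$ is the triangular lattice with edges of length $1$.
By a \emph{lattice triangle} we mean an equilateral triangle that is a union of faces of this lattice.
Sperner's Lemma~\cite{Sperner} states that if the lattice points of a lattice triangle with corners
$z_1,z_2,z_3$ are labelled $1$, $2$ or $3$, and no point on the side opposite $z_i$ has label $i$, then the corners
of some face receive all three labels.

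\begin{lemma}\label{l_span}
Consider a non-degenerate model, and fix a colour. Suppose that with probability $1$ there is exactly one unbounded
component of this colour. Then the colour spans each sufficiently large lattice triangle $\Delta$ with probability
at least $3/5$.
\end{lemma}

\begin{proof}
All paths and components in this proof have the given colour. Write $D(x,r)$ for the closed disc with centre $x$ and
radius $r$. For $r<R$, let $U(x,r,R)$ be the event that any two points of $D(x,r)$ that are joined by paths to the
boundary of $D(x,R)$ are joined to each other by a path in $D(x,R)$.

For fixed $x$ and $r$, with probability $1$ this event holds for all large $R$. Indeed, only finitely many pieces meet
$D(x,r)$. When $R$ is large, the interior of $D(x,R)$ contains these pieces, the bounded components that meet $D(x,r)$,
and paths linking up those pieces that lie in the unbounded component.

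Let $\delta$ be as in Corollary~\ref{c_root}. Choose $r$, then $R\ge r+2$, and then $R'>3R$, so that
\begin{align}
 \Pr\bigl(D(x,r)\text{ meets the unbounded component}\bigr)&>1-\delta/3,\label{e1}\\
 \Pr\bigl(U(x,r+1,R)\bigr)&>9/10,\label{e2}\\
 \Pr\bigl(U(x,3R,R')\bigr)&>1-\delta/3\label{e3}
\end{align}
for $x=0$, and hence for all $x\in\cL$. Move each side of $\Delta$ inwards by a distance between $R$ and $R+1$ to obtain
a lattice triangle $T$. Thus $D(x,R)\subset\Delta$ for all $x\in T$. Let $z_i$ be the corner of $T$ corresponding to the
corner of $\Delta$ in $\Gamma_i$. We take $\Delta$ so large that each $\Gamma_i$ is at distance more than $R'$ from the side
of $T$ opposite $z_i$.

For $x\in T\cap\cL$, let $E_i(x)$ be the event that a path in $\Delta$ joins $D(x,r)$ to $\Gamma_i$. These events are local,
and by (i) they are all increasing or all decreasing. Call $i$ \emph{allowed} at $x$ if $x$ is not on the side of $T$ opposite
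$z_i$. We claim that
\begin{equation}\label{allowed}
 \Pr\bigl(E_i(x)\text{ holds for some $i$ allowed at $x$}\bigr)>1-\delta.
\end{equation}
If $x$ is in the interior of $T$, then every $i$ is allowed, and this follows from~\eqref{e1}.
Suppose that $x$ lies on a side of $T$. Move a distance $R+r+2$ from $x$ along the outward normal to this side, and let $y$ be
a nearest lattice point. Then $D(y,r)$ is disjoint from $\Delta$ and contained in $D(x,3R)$. By~\eqref{e1} and~\eqref{e3}, with
probability more than $1-\delta$ both $D(x,r)$ and $D(y,r)$ meet the unbounded component and $U(x,3R,R')$ holds. In this case a
path in $D(x,R')$ leads from $D(x,r)$ to the outside of $\Delta$. It first meets the boundary of $\Delta$ in an arc $\Gamma_i$
within distance $R'$ of $x$, and such an $i$ is allowed. This proves~\eqref{allowed}.

By Corollary~\ref{c_root}, we may label each $x\in T\cap\cL$ with an allowed $i$ for which $\Pr(E_i(x))>9/10$. Sperner's Lemma
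gives mutually adjacent lattice points $x_1,x_2,x_3$ such that $x_i$ has label $i$. By~\eqref{e2}, with probability at least
$1-4/10$ the four events
\[
 E_1(x_1),\quad E_2(x_2),\quad E_3(x_3),\quad U(x_1,r+1,R)
\]
all hold. The paths given by the first three start in $D(x_1,r+1)$ and reach the boundary of $D(x_1,R)$. By the fourth, they are
joined to each other within $D(x_1,R)\subset\Delta$. So the colour spans $\Delta$.
\end{proof}

\begin{theorem}\label{th_coex}
If $\vp\prec\vq$, then $\cH(\vp)$ and $\cH^*(\vq^*)$ do not both percolate.
\end{theorem}

\begin{proof}
Otherwise, by monotonicity, both $\cH(\vp_t)$ and its dual percolate for every $t$. Applying Lemma~\ref{l_unique} to
$\vp\prec\vq$ and to $\vq^*\prec\vp^*$, we find a $t\in(0,1)$ for which, with probability $1$, there is exactly one unbounded
component of each colour. By Lemma~\ref{l_span}, each colour spans a large lattice triangle with probability at least $3/5$.
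This contradicts Lemma~\ref{l_Y}.
\end{proof}

\section{Exponential decay}\label{sec_decay}

The proof of the next result follows Hutchcroft~\cite{Hutchcroft} in exploring the clusters of a random set of `green' vertices,
a device of Aizenman and Barsky~\cite{AB}. The resampling step is that of~\cite{OSSS}, and the integration at the end is that
of~\cite[Lemma 3.1]{DRT}. As the states are independent, no correlation inequality is needed.

\begin{theorem}\label{th_sharp}
If $\vp\prec\vq$ and $\cH(\vq)$ does not percolate, then $\cH(\vp)$ exhibits exponential decay.
\end{theorem}

\begin{proof}
Let $V_0$ contain one vertex from each orbit of $\cL$, and set
\[
 \psi_n(t)=\sum_{v\in V_0}\Pr_t(|C_v|\ge n),\qquad S_n(t)=\sum_{k=1}^n\psi_k(t).
\]
These functions are increasing in $t$, and $\psi_n(1)\to0$ by assumption. Choose $n_0$ with $\psi_{n_0}(1)\le1/2$. We first show that,
for some constant $c>0$,
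\begin{equation}\label{diff}
 \psi_n'(t)\ge\frac{cn}{S_n(t)}\,\psi_n(t)\qquad\text{for all $n\ge n_0$ and $0\le t\le1$.}
\end{equation}

Fix $n\ge n_0$, $t$ and $v\in V_0$, and let $A$ be the event that $|C_v|\ge n$. Choose a finite set $F$ of hyperedges such that $A$ holds
if and only if the $F$-cluster of $v$ has at least $n$ vertices. Let $\omega$ and $\omega'$ be independent configurations with law $\Pr_t$.
Independently, make each vertex \emph{green} with probability $1/n$.

We explore $\omega$ as follows. At each step, examine the state of the first unexamined hyperedge of $F$, in some fixed order, having a vertex
that is green or is joined to a green vertex by an open path through examined hyperedges. Stop when there is none, and let $e_1,\dots,e_\tau$
be the hyperedges examined. If $e$ is examined, then the cluster of one of its vertices contains a green vertex. Hence
\begin{equation}\label{reveal}
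 \Pr(e\text{ is examined})\le\sum_{u\in e}\E_t\min\{1,|C_u|/n\}\le\frac{KS_n(t)}{n},
\end{equation}
where $K$ is the largest number of vertices of a hyperedge.

The exploration finds the $F$-cluster of every green vertex. It therefore determines whether the following event $G$ holds: the $F$-cluster of $v$
in $\omega$ has at least $n$ vertices, and contains a green one. Note that
\[
 \Pr(G)\ge\bigl(1-(1-1/n)^n\bigr)\Pr_t(A)\ge\Pr_t(A)/2.
\]

For $0\le j\le\tau$, obtain $\omega^{(j)}$ from $\omega$ by replacing the states of $e_1,\dots,e_j$ by their states in $\omega'$. Conditional on the
green set and the first $j$ steps of the exploration, $\omega^{(j)}$ has law $\Pr_t$. In particular, $\omega^{(\tau)}$ is independent of $G$, so
\[
 \Pr\bigl(G\text{ holds and }\omega^{(\tau)}\notin A\bigr)=\Pr(G)\bigl(1-\Pr_t(A)\bigr)\ge\Pr_t(A)/4.
\]
On this event $\omega^{(0)}\in A$ and $\omega^{(\tau)}\notin A$, so there is a $j<\tau$ with $\nabla_{e_{j+1}}1_A(\omega^{(j)})=1$. The green set and the
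first $j$ steps determine whether $j<\tau$ and, if so, determine $e_{j+1}$. Thus
\[
 \frac{\Pr_t(A)}4\le\sum_e\sum_{j\ge0}\Pr(j<\tau,\ e_{j+1}=e)\,\E_t\nabla_e1_A
 \le\frac{KS_n(t)}{\kappa n}\,\ddt\Pr_t(A),
\]
by~\eqref{reveal} and Lemma~\ref{l_russo}. Summing over $v\in V_0$ gives~\eqref{diff}, with $c=\kappa/(4K)$.

It remains to integrate. Since $\psi_k/S_k\ge\psi_{k+1}/S_k\ge\log(S_{k+1}/S_k)$, inequality~\eqref{diff} gives
$\sum_{k=n_0}^{n-1}\psi_k'/k\ge c\log(S_n/S_{n_0})$. Integrating over $[2/3,1]$,
\[
 \frac c3\log\frac{S_n(2/3)}{S_{n_0}(1)}\le\sum_{k=n_0}^{n-1}\frac{\psi_k(1)}k=o(\log n).
\]
So $S_n(2/3)\le\sqrt n$ for large $n$. Also, for $s<t$ and $n\ge n_0$, inequality~\eqref{diff} gives
\[
 \psi_n(s)\le\exp\bigl(-c(t-s)n/S_n(t)\bigr).
\]
Taking $(s,t)=(1/3,2/3)$, we see that $\psi_n(1/3)\le e^{-c\sqrt n/3}$ for large $n$, so $S_n(1/3)$ is bounded. Taking $(s,t)=(0,1/3)$, we obtain an
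$\alpha>0$ with $\psi_n(0)\le e^{-\alpha n}$ for all $n\ge n_0$. Finally, bottom states have positive probability under $\vp$, so
$\Pr_0(|C_v|\ge2)<1$ for every $v$. Reducing $\alpha$ therefore takes care of $2\le n<n_0$.
\end{proof}

\section{From self-duality to percolation}\label{sec_deduce}

The last ingredient is the usual Peierls argument.

\begin{lemma}\label{l_peierls}
Suppose that $\cH^*(\vq^*)$ exhibits exponential decay, and that top states have positive probability under $\vq$. Then in $\cH(\vq)$ each vertex $v$
lies in an infinite cluster with positive probability.
\end{lemma}

\begin{proof}
Fix a point $x$ of the black face $v$. Suppose that a closed white curve surrounds $x$, and that its greatest distance from $x$ lies in $[k,k+1)$, where $k$ is
large. The curve has diameter at least $k$. By (ii), one of the $O(k^2)$ dual vertices within distance $k+O(1)$ of $x$ then lies in a dual cluster of size at
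least a constant times $k$. The probability of this is summable over $k$. So, for some $L$, with positive probability every closed white curve surrounding $x$
lies in $D(x,L)$.

Now raise a fixed chain of hyperedges leading from $v$ to a vertex outside $D(x,L)$. This creates no white points, so afterwards no closed white curve surrounds
the black component of $x$. By (iv) this component is unbounded, and the result follows from~\eqref{raise}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th_main} and~\ref{th_general}]
A self-dual model satisfies the hypothesis of Theorem~\ref{th_general}, so it suffices to prove that result.

Let $\vq\prec\vp$, and set $\vr=(\vp+\vq)/2$, so that $\vq\prec\vr\prec\vp$. If $\cH(\vr)$ percolates, then so does $\cH(\vp)$, and hence so does $\cH^*(\vp^*)$.
This contradicts Theorem~\ref{th_coex} for the pair $\vr\prec\vp$. Thus $\cH(\vr)$ does not percolate, and by Theorem~\ref{th_sharp} the model $\cH(\vq)$ exhibits
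exponential decay.

Now let $\vq\succ\vp$, so that $\vq^*\prec\vp^*$. Our hypothesis is symmetric between the model and its dual, so by the case just proved $\cH^*(\vq^*)$ exhibits
exponential decay. Lemma~\ref{l_peierls} completes the proof.
\end{proof}

\section{Concluding remarks}\label{sec_remarks}

The proof of Lemma~\ref{l_span} uses the measure only through translation invariance, uniqueness and the square-root trick. Together with Lemma~\ref{l_Y}, it therefore
also proves Sheffield's theorem in the form given in~\cite[Theorem 1.5]{DRT}: no translation-invariant, positively associated bond percolation on a doubly periodic plane
graph has, with probability $1$, both a unique infinite cluster and a unique infinite dual cluster.

The longer argument of Bollob\'as and Riordan gives information at the self-dual point itself that ours does not. For malleable models, they obtain lower bounds on the
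crossing probabilities of suitable large rectangles, and power-law bounds on the radius of a cluster. The proof above shows that such estimates are not needed to locate
the critical point.

\end{document}
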